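# A short proof that the giant component mixes in time $\Theta(\log^2 n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fountoulakis and Reed, and independently Benjamini, Kozma and Wormald, proved that random walk on the giant component of a supercritical random graph has mixing time $\Theta(\log^2 n)$. We give a short elementary proof for every average degree $c>1$, in both $G(n,m)$ and $G(n,p)$. A single first-moment computation shows that large connected sets expand. This bounds the voltage of a unit current between two vertices, and a telescoping sum turns the voltage bound into a mixing bound. The proof uses no core, kernel, configuration model or sprinkling, and it quotes no theorem about mixing times.

## 1. Introduction

Let $G=(V,E)$ be a finite connected graph with at least two vertices. For $S\subseteq V$, let $e(S)$ be the number of edges inside $S$ and let $\partial S$ be the set of edges leaving $S$. With $d_v$ the degree of $v$, put
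$$\operatorname{vol}(S)=\sum_{v\in S}d_v=2e(S)+|\partial S|.$$
A set is *connected* if it is nonempty and induces a connected subgraph.

Let $(X_t)$ be simple random walk on $G$, with transition matrix $P$ and stationary law $\pi(v)=d_v/\operatorname{vol}(V)$. Measures are row vectors, and $\|\cdot\|$ is the $\ell^1$ norm. As in [BKW], the *mixing time* is
$$\mathcal H=\max_{x\in V}\ \inf\{\mathbb E_xT:\ T\text{ is a randomized stopping time with }X_T\sim\pi\}.$$
Maximizing over initial distributions gives the same number, since $T$ may depend on $X_0$. We also treat the other two usual definitions. With $K_t=\frac1t\sum_{s=0}^{t-1}P^s$ and $Q=(I+P)/2$, these are
$$\mathcal U_\varepsilon=\min\{t:\max_x\|K_t(x,\cdot)-\pi\|\le\varepsilon\},\qquad t_{\rm mix}=\min\{t:\max_x\|Q^t(x,\cdot)-\pi\|\le\tfrac12\}.$$

**Theorem 1.** *Fix $c>1$. Let $G$ be the giant component of $G(n,m)$ with $m\sim cn/2$, or of $G(n,p)$ with $np\to c$. Then asymptotically almost surely (a.a.s.)*
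$$\mathcal H=\Theta(\log^2 n).$$
*The same holds for $\mathcal U_\varepsilon$, for each fixed $\varepsilon\in(0,\frac12]$, and for $t_{\rm mix}$.*

The statement about $\mathcal H$ in $G(n,m)$ is Theorem 1.1 of [BKW].

### Previous proofs

Benjamini, Kozma and Wormald [BKW] show that the giant is an expander with small decorations. They construct the expander by a stripping process on the kernel, and analyse it with configuration models, martingales and branching processes. They then apply the Jerrum–Sinclair bound and the Lovász–Winkler equivalences between mixing times.

Fountoulakis and Reed [FR2] work in $G(n,p)$ and also allow growing degree. They show that large connected sets expand, and apply the conductance theorem of their companion paper [FR1]. For large $c$ they obtain expansion by counting trees. For general $c>1$ they condition on the degree sequence of the 2-core, prove expansion in the configuration model, and transfer it to the giant through several estimates on the attached trees.

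A third route starts from the contiguous model of the giant due to Ding, Lubetzky and Peres [DLP], whose derivation uses Poisson cloning and local limit theorems. Recent work on percolated hypercubes [ADLZ] and on general degree sequences [ARY] again combines expansion estimates with [FR1].

### What is new

The contribution is the proof, which replaces both halves of the earlier arguments.

1. **Expansion without decomposing the giant (Lemma 4).** An exact identity compares connected sets having $b$ boundary edges with components, that is, with the case $b=0$. Two binomial tail bounds control the components. This one computation covers every $c>1$ and all sizes from logarithmic to linear. It bounds volume directly, so no separate degree estimates are needed.

2. **Mixing from a two-point voltage (Lemmas 2 and 3).** We solve $\nu(I-P)=\delta_x-\delta_y$ and bound $\|\nu\|$. The upper and lower level sets of the corresponding voltage are both connected, so the same estimate handles both sides of its median. This replaces the conductance theorem and the theory of optimal stopping rules behind it.

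The ingredients have precedents. Closing boundary edges to compare a poorly expanding set with a cluster is a known device in percolation on infinite graphs; see Pete [P]. The binomial description of the exploration goes back to Karp [K]. Stepping through level sets is the method of Lovász and Kannan [LK]. Connectivity of level sets was exploited in [FR1], and cuts with both sides connected appear in [AR]. The Cauchy–Schwarz step in Lemma 3 is standard [AF, Chapter 4]. The lower bound comes, as in [BKW, FR2], from a long path of vertices of degree two.

### Results used

Beyond elementary probability and linear algebra, we use two classical facts.

* **Size of the giant** ([ER]; see [JLR, Chapter 5]). In both models of Theorem 1, the largest component a.a.s. has $(\beta+o(1))n$ vertices, where $\beta\in(0,1)$ solves $1-e^{-c\beta}=\beta$.
* **Chernoff's bound** [JLR, Theorem 2.1]. If $Y$ is binomial and $0<a<1$, then $\mathbb P(Y\le(1-a)\mathbb EY)\le e^{-a^2\mathbb EY/2}$.

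## 2. From expansion to mixing

In this section $G=(V,E)$ is any finite connected graph with at least two vertices. We assume that, for some $A,L\ge1$,
$$\operatorname{vol}(S)\le\max\{L,\ A|\partial S|\}\quad\text{for every connected }S\text{ with }|S|\le|V|/2. \tag{1}$$
Put $M=\operatorname{vol}(V)$ and
$$B=4L^2+16A^2\log M.$$

**Lemma 2.** *For all $x,y\in V$ there is a signed measure $\nu$ with $\nu(I-P)=\delta_x-\delta_y$ and $\|\nu\|\le B$.*

*Proof.* The graph Laplacian is symmetric and its kernel consists of the constants. So there is a function $u:V\to\mathbb R$, the voltage of a unit current from $x$ to $y$, such that
$$\sum_{w\sim v}\big(u(v)-u(w)\big)=\delta_x(v)-\delta_y(v)\qquad(v\in V). \tag{2}$$
Add a constant to $u$ so that $\{u>0\}$ and $\{u<0\}$ each have at most $|V|/2$ vertices. Set $\nu(v)=d_vu(v)$. Then (2) says exactly that $\nu(I-P)=\delta_x-\delta_y$.

For $z\ge0$ let $S_z=\{u>z\}$ and $F(z)=\operatorname{vol}(S_z)$. The positive part of $\nu$ has mass $\int_0^\infty F(z)\,dz$. It suffices to bound this by $B/2$, because exchanging $x,y$ and replacing $u$ by $-u$ gives the same bound for the negative part.

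Suppose $S_z\ne\emptyset$, and let $D$ be a component of the subgraph induced by $S_z$. Summing (2) over $D$ gives
$$\sum_{v\in D,\ w\notin D,\ w\sim v}\big(u(v)-u(w)\big)=\mathbf 1_{x\in D}-\mathbf 1_{y\in D}.$$
The sum is nonempty because $G$ is connected and $D\neq V$. Its terms are positive because $u(v)>z\ge u(w)$. So the right side is $1$, and every component $D$ contains $x$. Thus $S_z$ is connected, and the voltage drops along its $b=|\partial S_z|$ boundary edges are positive and sum to $1$.

At least $b/2$ of these drops are at most $2/b$. The inner endpoint of each such edge lies outside $S_{z+2/b}$. Therefore
$$F(z+2/b)\le F(z)-b/2. \tag{3}$$

Start at $z=0$ and repeatedly step from $z$ to $z+2/|\partial S_z|$, until $S_z$ is empty. Since $F$ is nonincreasing, a step from $z$ contributes at most $2F(z)/|\partial S_z|$ to the integral. There are two kinds of step.

* If $F(z)>L$, then $|\partial S_z|\ge F(z)/A$ by (1). The step contributes at most $2A$, and by (3) it multiplies $F$ by at most $1-1/(2A)$. There are at most $1+2A\log M\le4A\log M$ such steps.
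* If $F(z)\le L$, the step contributes at most $2L$. By (3) the integer $F$ strictly decreases, so there are at most $L$ such steps.

Hence $\int_0^\infty F\le 8A^2\log M+2L^2=B/2$. ∎

**Lemma 3.** *We have $\mathcal U_\varepsilon\le\lceil2B/\varepsilon\rceil$ and $\mathcal H\le8B$.*

*Proof.* With $\nu$ from Lemma 2, the sum defining $K_t$ telescopes:
$$\|K_t(x,\cdot)-K_t(y,\cdot)\|=\|\nu(I-P)K_t\|=\frac{\|\nu-\nu P^t\|}{t}\le\frac{2B}{t}. \tag{4}$$
Averaging over $y\sim\pi$ gives the first claim.

Now take $t=\lceil2B\rceil$ and $K=K_t$. By (4), the measure $\mu(v)=\min\{K(x,v),K(y,v)\}$ has mass at least $1/2$. By reversibility and Cauchy–Schwarz,
$$\frac{K^2(x,y)}{\pi(y)}=\sum_v\frac{K(x,v)K(y,v)}{\pi(v)}\ge\sum_v\frac{\mu(v)^2}{\pi(v)}\ge\Big(\sum_v\mu(v)\Big)^2\ge\frac14 .$$

Run the walk in rounds. The length of each round is the sum of two fresh independent uniform elements of $\{0,\dots,t-1\}$. Thus a round has transition matrix $K^2$ and mean length $t-1$. If a round goes from $x$ to $y$, stop at its end with probability $\pi(y)/(4K^2(x,y))\le1$.

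Whatever happened earlier, a round stops the walk at $y$ with probability exactly $\pi(y)/4$. So the final position has law $\pi$, and the expected total time is $\sum_{i\ge0}(3/4)^i(t-1)\le8B$. ∎

## 3. Two properties of the random graph

In this section we work in $G(n,p)$ with $np\to c>1$, and write $q=1-p$. Constants depend only on $c$, and $n$ is sufficiently large.

We generate the component $C(v)$ of a vertex $v$ from an array of independent coins, each showing heads with probability $p$. The array has rows $i=1,2,\dots$ and a column for each vertex $w\ne v$. Initially only $v$ is *discovered*, and no vertex is *processed*. Step $i$ is as follows.

> Among the discovered unprocessed vertices, let $v_i$ be one that was discovered most recently, breaking ties by label. Declare $v_i$ processed. Join it to every unprocessed vertex $w$ whose coin in row $i$ shows heads. Any such $w$ not yet discovered becomes discovered.

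Stop when all discovered vertices are processed. Every pair of vertices meeting the component is tested exactly once, with a fresh coin. So this produces $C(v)$, including all its edges, with the correct law, in $|C(v)|$ steps.

In the first $k$ rows, let $Y_k$ be the number of columns containing a head, and let $Z_k$ be the total number of heads. Then
$$Y_k\sim\operatorname{Bin}(n-1,\,1-q^k),\qquad Z_k\sim\operatorname{Bin}(k(n-1),\,p).$$
While the process runs, a vertex is discovered exactly at the first head in its column. Hence
$$|C(v)|=k\quad\Longrightarrow\quad Y_k=k-1\ \text{ and }\ e(C(v))\le Z_k. \tag{5}$$
Also, Markov's inequality applied to $e^{Z_k}$ gives
$$\mathbb P(Z_k\ge z)\le e^{-z}\big(1+(e-1)p\big)^{kn}\le e^{2ck-z}. \tag{6}$$

**Lemma 4.** *There is a constant $A\ge1$ such that, with probability at least $1-n^{-4}$, every connected set $S$ with $|S|\le2\beta n/3$ satisfies*
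$$\operatorname{vol}(S)\le A\max\{\log n,\ |\partial S|\}.$$

*Proof.* Put $\theta=2\beta/3$ and let $1\le k\le\theta n$. Let $N(k,j,b)$ be the expected number of connected sets $S$ with $|S|=k$, $e(S)=j$ and $|\partial S|=b$.

*The case $b=0$.* Here $S$ is a component. By concavity of $k\mapsto 1-q^k$,
$$\frac{\mathbb EY_k}{k}\ \ge\ \frac{(n-1)(1-q^{\theta n})}{\theta n}\ \longrightarrow\ \frac{1-e^{-c\theta}}{\theta}\ >\ \frac{1-e^{-c\beta}}{\beta}=1 .$$
So $k\le(1-a)\mathbb EY_k$ for a constant $a\in(0,1)$. By (5), Chernoff's bound and (6),
$$N(k,j,0)\le n\,\mathbb P\big(|C(v)|=k,\ e(C(v))=j\big)\le n\min\{e^{-a^2k/2},\ e^{2ck-j}\}\le ne^{-\gamma j}, \tag{7}$$
where $\gamma=a^2/(8c)<1/2$. For the last inequality, use the first term of the minimum if $j\le4ck$, and the second otherwise.

*General $b$.* For a fixed set $S$ of size $k$, the variable $|\partial S|$ has law $\operatorname{Bin}(k(n-k),p)$ and is independent of the graph inside $S$. This gives the identity
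$$N(k,j,b)=N(k,j,0)\binom{k(n-k)}{b}\Big(\frac pq\Big)^b. \tag{8}$$
Let $j\ge1$. We may assume $k\le j+1\le2j$, since otherwise there are no such connected sets. Using $np/q\le2c$, and then $s^b/b!\le e^s$ with $s=\gamma j/2$, we get from (7) and (8) that
$$N(k,j,b)\le ne^{-\gamma j}\,\frac{(4cj)^b}{b!}\le ne^{-\gamma j/2}\Big(\frac{8c}{\gamma}\Big)^b .$$
Choose $\alpha\in(0,1)$ with $(8c/\gamma)^\alpha\le e^{\gamma/4}$. Then $N(k,j,b)\le ne^{-\gamma j/4}\le n^{-9}$ whenever
$$b\le\alpha j\quad\text{and}\quad j\ge40\gamma^{-1}\log n. \tag{9}$$
There are at most $n^5$ possible triples $(k,j,b)$. So with probability at least $1-n^{-4}$, no connected set of size at most $\theta n$ satisfies (9).

On this event, consider any connected set $S$ of size at most $\theta n$. If $b>\alpha j$, then $\operatorname{vol}(S)=2j+b\le(2/\alpha+1)b$. Otherwise $\operatorname{vol}(S)\le3j\le120\gamma^{-1}\log n$. ∎

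The same coins supply the path needed for the lower bound. Put
$$\kappa=\frac{ce^{-c}}3,\qquad r=\Big\lfloor\frac{\log n}{8\log(1/\kappa)}\Big\rfloor .$$

**Lemma 5.** *With probability at least $1-n^{-4}$, every component with at least $\sqrt n$ vertices contains a path of $2r-1$ vertices that all have degree two.*

*Proof.* Fix $v$ and let $h=\lfloor\sqrt n\rfloor$. Call a row *thin* if it contains exactly one head, and this head is the first in its column.

Suppose that $|C(v)|\ge h$ and that the first $h$ rows include $2r$ consecutive thin rows $i,\dots,i+2r-1$. Each of these steps creates exactly one edge. That edge leads to a newly discovered vertex, which is processed next. So $v_{i+1},\dots,v_{i+2r-1}$ form a path of vertices of degree two.

It remains to find such rows. Call row $i$ *good* if it is thin or if $Y_{i-1}>n/2$. Given the earlier rows, a row is good with probability at least $(n/2-1)pq^{n-2}\ge\kappa$. So a block of $2r$ consecutive rows is entirely good with conditional probability at least $\kappa^{2r}\ge n^{-1/4}$.

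The first $h$ rows contain $\lfloor h/(2r)\rfloor$ disjoint blocks. If $Z_h\le n/2$, every good row among them is thin. By (6), the probability that no block is entirely thin is therefore at most
$$(1-n^{-1/4})^{\lfloor h/(2r)\rfloor}+e^{2ch-n/2}\le n^{-5}.$$
A union bound over $v$ finishes the proof. ∎

## 4. Proof of Theorem 1

**Passing to $G(n,m)$.** Take $p=m/\binom n2$, so that $np\to c$. Then $G(n,m)$ is $G(n,p)$ conditioned to have $m$ edges. Since $m$ is a mode of $\operatorname{Bin}(\binom n2,p)$, the conditioning event has probability at least $1/(\binom n2+1)\ge n^{-2}$. So the conclusions of Lemmas 4 and 5 each fail in $G(n,m)$ with probability at most $n^{-2}$.

In either model, then, both conclusions hold a.a.s., and the giant $G=(V,E)$ a.a.s. satisfies $\sqrt n\le|V|\le4\beta n/3$. Assume these events from now on.

**Upper bound.** By Lemma 4, condition (1) holds with a constant $A$ and with $L=A\log n$. Since $M\le n^2$, we have $B=O(\log^2n)$. Lemma 3 gives the upper bounds on $\mathcal H$ and $\mathcal U_\varepsilon$. The bound on $t_{\rm mix}$ is in the appendix.

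**Lower bound.** Let $D$ be the vertex set of the path from Lemma 5, and let $x$ be its middle vertex. Put
$$f(v)=\min\{\operatorname{dist}(x,v),\,r\}^2 .$$
Then $Pf\le f+1$ everywhere. Indeed, outside $D$ the function $f$ takes its maximum value $r^2$. At a vertex of $D$ at distance $i$ from $x$, we have $Pf\le\frac12\big((i-1)^2+(i+1)^2\big)=i^2+1$.

So $f(X_t)-t$ is a supermartingale. As $f$ is bounded and $f(x)=0$, every almost surely finite randomized stopping time $T$ satisfies
$$\mathbb E_xT\ \ge\ \mathbb E_xf(X_T)\ \ge\ r^2\,\mathbb P_x(X_T\notin D).$$
Now $\pi(D)\le4r/|V|\le1/4$. If the law of $X_T$ is within $1/2$ of $\pi$ in $\ell^1$, then $\mathbb P_x(X_T\in D)\le\pi(D)+1/4\le1/2$, and so $\mathbb E_xT\ge r^2/2$.

This proves $\mathcal H\ge r^2/2$. Taking $T$ uniform on $\{0,\dots,t-1\}$ gives $\mathcal U_\varepsilon\ge r^2/2$. Since also $Qf\le f+1$, the same argument with deterministic $T$ gives $t_{\rm mix}\ge r^2/2$. Finally, $r=\Theta(\log n)$. ∎

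## Appendix: the lazy walk

This appendix is not needed for the theorem as stated in [BKW]. The general bound $t_{\rm mix}=O(\mathcal H)$ goes back to Aldous [A], in continuous time. We include a direct proof of the case we need. The use of a maximal function follows [BHP], but a telescoping sum takes the place of their maximal inequality.

**Lemma 6.** *Under condition (1), $t_{\rm mix}\le2\lceil100B\rceil$.*

*Proof.* Let $P\phi=\lambda\phi$ with $\phi\ne0$ and $\lambda<1$. Then $\pi\phi=0$, so $\phi$ changes sign. Apply Lemma 2 with $x$ a maximum point and $y$ a minimum point of $\phi$:
$$\max|\phi|\le\phi(x)-\phi(y)=\nu(I-P)\phi\le(1-\lambda)B\max|\phi| .$$
Thus $1-\lambda\ge1/B$. So on functions of $\pi$-mean zero, the self-adjoint operator $Q$ has its spectrum in $[0,1-\rho]$, where $\rho=1/(2B)$.

Let $t=\lceil100B\rceil$. Fix $W\subseteq V$, and put
$$f=\mathbf 1_W-\pi(W),\qquad g=\sum_{s\ge t}|Q^s(I-Q)f| .$$
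Since $Q^sf\to0$, telescoping gives $|Q^sf|\le g$ pointwise for all $s\ge t$. For these $s$, the function $\lambda^s(1-\lambda)$ is increasing on $[0,1-\rho]$. As $|f|\le1$, it follows that
$$\pi g\le\sum_{s\ge t}\|Q^s(I-Q)f\|_{L^2(\pi)}\le\sum_{s\ge t}\rho(1-\rho)^s=(1-\rho)^t\le e^{-50}.$$

The lazy walk is the simple walk with independent holding times of mean $2$. So from any start $x$, the rule in Lemma 3 gives a randomized stopping time $T$ for the lazy walk, with $\mathbb E_xT\le16B$, at which the position has law $\pi$. Applying the strong Markov property on $\{T\le t\}$, we obtain
$$|Q^{2t}(x,W)-\pi(W)|=|Q^{2t}f(x)|\le\mathbb P_x(T>t)+\pi g\le0.16+e^{-50}<\tfrac14 .$$
Since $W$ is arbitrary, $\|Q^{2t}(x,\cdot)-\pi\|\le1/2$. ∎
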